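\documentclass[12pt, reqno, letterpaper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand\res{\mathord{\upharpoonright}}
\newcommand\NN{{\mathcal N}}
\newcommand\FF{{\mathcal F}}
\newcommand\PPP{{\mathbb P}}
\newcommand\RRR{{\mathbb R}}
\newcommand\No{{\mathbf{No}}}
\newcommand\cf{\mathrm{cf}}
\newcommand\bb{{\mathfrak b}}

\title{Maximal Hardy Fields in Forcing Extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the isomorphism problem for maximal Hardy fields when CH fails.
After adding any number of Cohen reals or random reals to $L$, all these
fields are isomorphic to the ordered differential field of surreal numbers
of countable length. In other models, with the same values of
$2^{\aleph_0}>\aleph_1$, they are not all isomorphic even as linear orders.
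\end{abstract}

\maketitle

A \emph{germ} will always be the germ at $+\infty$ of a continuous function
from $\RRR$ to $\RRR$. For germs, $f<g$ means that $f(t)<g(t)$ for all
large $t$. We use the following standard notions:

\begin{definition}
\mbox{}
\begin{itemize}
\item[1.] A \emph{Hardy field} is a field of germs of eventually $C^1$
functions which is closed under differentiation.
\item[2.] A Hardy field is \emph{maximal} iff no other Hardy field
contains it.
\item[3.] $\No(\omega_1)$ is the ordered field of surreal numbers of
countable length, with the derivation of Berarducci and Mantova \cite{BM}.
\item[4.] A linear order is $\eta_1$ iff for all countable
\textup{(}possibly empty\textup{)} subsets $A<B$, there is an $x$ with
$A<x<B$.
\end{itemize}
\end{definition}
\noindent
An invertible germ has eventually constant sign, so $<$ makes each field of
germs into an ordered field. By Zorn's Lemma, each Hardy field is contained
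in a maximal one.

Aschenbrenner, van den Dries, and van der Hoeven \cite{ADH-max, ADH-gaps}
proved that all maximal Hardy fields are elementarily equivalent and are
$\eta_1$. The corresponding uniqueness statement has a weak form and a
strong form:
\begin{itemize}
\item[$(A)$] Any two maximal Hardy fields are isomorphic as linear orders.
\item[$(B)$] Every maximal Hardy field is isomorphic to $\No(\omega_1)$ as
an ordered differential field.
\end{itemize}
By \cite{ADH-gaps}, CH implies $(B)$. Aschenbrenner and van den Dries
\cite{AD} ask whether it is consistent that there are non-isomorphic maximal
Hardy fields, and whether some weaker hypothesis can replace CH in such
results. We know of no earlier model of $\neg(A)$, and none of
$(B)+\neg$CH.

Our main result (Theorem \ref{thm-main}) is that $(B)$ holds after adding
any number of Cohen reals, random reals, or side-by-side random reals to
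$L$. If fewer than $\aleph_\omega$ reals are added, any ground model of CH
will do. An easier argument (Theorem \ref{thm-neg}) gives models of
$\neg(A)$. Thus, the uniqueness of maximal Hardy fields is independent of
ZFC, and it remains independent when $2^{\aleph_0}$ is given any value
above $\aleph_1$ of uncountable cofinality.

The closest earlier results concern ordered fields without a derivation.
Esterle's work \cite{Es} (see also \cite{DW}) singles out, in ZFC, a least
real closed $\eta_1$ field, and Woodin \cite{Wo} constructed an ultrapower
of $\RRR$ of this kind in the model with $\aleph_2$ Cohen reals. In that
construction, the field is chosen along with the isomorphism, whereas $(B)$
is about fields which are given in advance. Our notion of a tight field is
the analogue of a tightly $\sigma$-filtered Boolean algebra. By Geschke
\cite{Ge}, ${\mathcal P}(\omega)$ has no such filtration when
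$2^{\aleph_0}\ge\aleph_3$; we shall see that fields of germs meet no such
obstacle.

The method comes from Kunen's theorem \cite{Ku} on the countable levels of
compact scattered spaces, and we use the same class of forcings. Kunen
attaches an invariant (a rank function) to a sequence of objects coded by
reals, and estimates it in ZFC. He then arranges that the objects have
isomorphic names on a $\Delta$-system of supports. Permutations of the
coordinates now show that the invariant treats all the indices alike.
Our invariant is the set of terms of a sequence whose position relative to
a given semialgebraic set is not determined by the other terms.
It is finite in ZFC (Lemma \ref{lemma-few}), so the symmetry makes it empty
(Lemma \ref{lemma-sym}). To pass $\aleph_2$, we apply this in several
directions at once (Lemma \ref{lemma-grid}).

All the differential algebra that we need is contained in the next theorem.
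Call an ordered differential field \emph{ample} iff it is elementarily
equivalent to $\No(\omega_1)$, is $\eta_1$, and has constant field $\RRR$.
In the language of the papers cited, the first requirement says that it is
a closed $H$-field with small derivation.

\begin{theorem}[Aschenbrenner, van den Dries, van der Hoeven]
\label{thm-adh}
\mbox{}
\begin{itemize}
\item[1.] $\No(\omega_1)$ and all maximal Hardy fields are ample. So are the
fields which are maximal among the smooth, or among the analytic, Hardy
fields.
\item[2.] There are three formulas without parameters, defining convex sets,
such that for ample $K,K'$: If an embedding of an ordered differential
subfield of $K$ into $K'$ preserves these sets and their complements, then
it is a partial elementary map from $K$ to $K'$.
\item[3.] There is a prime model over every subset of an ample field.
\item[4.] For ample $K,K'$, the isomorphisms between countable elementary
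substructures of $K$ and of $K'$ form a back-and-forth system.
\end{itemize}
\end{theorem}

For (1), see \cite{ADH-no, ADH-max, ADH-gaps, AD}. Item (2) is the
quantifier elimination of \cite[Theorem 16.0.1]{ADH-book}; the three sets
are the valuation ring and the downward closed sets $\Lambda$ and $\Omega$.
The prime model in (3) is the Newton--Liouville closure of
\cite[\S16.4]{ADH-book}, and (4) is from \cite[\S10]{ADH-gaps}. Applying (3)
once, and then (4) $\omega$ times, we get:
\begin{itemize}
\item[$(E)$] If $K,K'$ are ample and $C\subseteq Y\subseteq K$ are
countable, then every elementary map from $C$ into $K'$ extends to an
elementary map from $Y$ into $K'$.
\end{itemize}
Under CH, $(E)$ yields $(B)$ in $\omega_1$ steps. To continue further, we
need types over large sets to be determined by countable subsets.

\begin{definition}
\label{def-tight}
Let $K$ be a real closed field. Formulas here are in the language of ordered
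rings, and $a,b,x$ may denote finite tuples.
\begin{itemize}
\item[1.] For $A,B,D\subseteq K$, write $A\perp_D B$ iff whenever
$K\models\varphi(a,b)$, with $a$ from $A$ and $b$ from $B\cup D$, there is a
formula $\psi(x)$ with parameters in $D$ such that $K\models\psi(a)$ and
$K\models\forall x\,[\psi(x)\to\varphi(x,b)]$.
\item[2.] $K$ is \emph{tight} iff it has a well-order $\sqsubset$ such that
for each $c\in K$, there is a countable set $D(c)$ of
$\sqsubset$-predecessors of $c$ with
$\{c\}\perp_{D(c)}\{d : d\sqsubset c\}$.
\item[3.] With these objects fixed, $X\subseteq K$ is \emph{closed} iff
$D(c)\subseteq X$ for all $c\in X$.
\end{itemize}
\end{definition}

The relation $\perp$ is weak orthogonality of types. It has the following
properties:
\begin{itemize}
\item[$(a)$] $A\perp_D B$ is symmetric in $A,B$. It is preserved if we shrink
$A$ or $B$, or add elements of $D$ to them.
\item[$(b)$] $A\perp_D B\cup C$ iff both $A\perp_D B$ and
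$A\perp_{D\cup B}C$.
\item[$(c)$] If $A\perp_D B$, and $E\subseteq A$ or $E\subseteq B$, then
$A\perp_{D\cup E}B$.
\end{itemize}
For symmetry, use the formula $\forall x\,[\psi(x)\to\varphi(x,y)]$, leaving
any parameters from $D$ in place. Then $(b)$ is immediate from the
definition, and $(c)$ follows. Note also that unions of closed sets are
closed, and that each infinite set lies in a closed set of the same size.

The next two lemmas adapt Ressayre's proof of the uniqueness of
constructible models (see \cite[Chapter IV]{Sh}). Some care is needed
because ample fields are not $\aleph_1$-saturated, and because tightness
ignores the derivation.

\begin{lemma}
\label{lemma-closed}
If $K$ is tight, then:
\begin{itemize}
\item[1.] $X\perp_{X\cap Y}Y$ whenever $X,Y$ are closed.
\item[2.] $K$ has no strictly monotone $\omega_2$-sequence.
\end{itemize}
\end{lemma}
\begin{proof}
For (1), we show that $X\cap I\perp_{X\cap Y\cap I}Y\cap I$ by induction on
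the initial segments $I$ of $\sqsubset$. Limit steps are trivial, since
formulas are finite. To pass from $I$ to $I\cup\{c\}$, we may assume that
$c\in X\cup Y$, and then by symmetry that $c\in X$. Since
$D(c)\subseteq X\cap I$, we have $\{c\}\perp_{X\cap I}I$ by $(c)$. Then
$(b)$ gives $(X\cap I)\cup\{c\}\perp_{X\cap Y\cap I}Y\cap I$. If also
$c\in Y$, add $c$ to the base by $(c)$, and to the right side by $(a)$.

For (2), suppose that $\langle c_\alpha:\alpha<\omega_2\rangle$ is
increasing; the decreasing case follows by changing signs. For
$\xi<\omega_1$, choose increasing real closed subfields $X_\xi$, which are
closed sets of size at most $\aleph_1$, and ordinals $\alpha_\xi$, such that
all $c_\alpha$ with $\alpha\ge\alpha_\xi$ realize the same cut in $X_\xi$,
and $c_{\alpha_\xi}\in X_{\xi+1}$. Let $X=\bigcup_\xi X_\xi$, and fix
$\alpha$ above all the $\alpha_\xi$. By (1), $\{c_\alpha\}\perp_D X$ for
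some countable $D\subseteq X$; say $D\subseteq X_\xi$. Then some formula
over $X_\xi$ which holds of $c_\alpha$ implies $x>c_{\alpha_\xi}$. But this
formula also holds of $c_{\alpha_\xi}$.
\end{proof}

\begin{lemma}
\label{lemma-unique}
An ample field is isomorphic to $\No(\omega_1)$ iff its underlying ordered
field is tight.
\end{lemma}
\begin{proof}
First, $\No(\omega_1)$ is tight. For each countable epsilon number
$\varepsilon$, the surreals of length less than $\varepsilon$ form a real
closed subfield $\No(\varepsilon)$ (see \cite{DE}). This field has no
strictly monotone $\omega_1$-sequence, since its order embeds in the
lexicographic power $3^\varepsilon$. Choose $\sqsubset$ so that each
$\No(\varepsilon)$ is an initial segment. Given $c$, the real closure $R$ of
the field generated by its predecessors lies in some $\No(\varepsilon)$. So
either $c\in R$, or the cut of $c$ in $R$ is determined by countably many
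elements of $R$. Each element of $R$ is definable from finitely many
predecessors of $c$, and this gives us $D(c)$.

Now let $K,K'$ be ample and tight. We show that they are isomorphic.
``Elementary'' will refer to the language with the derivation. Call a set
\emph{special} iff it is closed and contains the derivative of each of its
elements. The three sets of Theorem \ref{thm-adh}(2) cut $K$ into finitely
many convex pieces, each definable without parameters. By Lemma
\ref{lemma-closed}(2), there is a $W\subseteq K$ of size at most $\aleph_1$
which meets each piece in a cofinal and coinitial set. Choose
$W'\subseteq K'$ in the same way.

Suppose that $X\subseteq K$ is special, and either is countable or includes
$W$. Let $h:X\cup C\to K'$ be elementary, where $C\subseteq Y$ and $Y$ is
countable and special. We claim that $h$ has an elementary extension to
$X\cup Y$. For countable $X$ this is $(E)$, so assume $W\subseteq X$.
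By $(E)$, extend $h\res((X\cap Y)\cup C)$ to an elementary $g:Y\to K'$.

Let $\varphi(a,b)$ be a true formula of ordered rings, with $a$ from $Y$ and
$b$ from $X$. By Lemma \ref{lemma-closed}(1), there are $\psi$ and $d$ from
$X\cap Y$ such that $\psi(a,d)$ and
$\forall x\,[\psi(x,d)\to\varphi(x,b)]$ hold. Apply $g$ to the first
statement and $h$ to the second. Since $g(d)=h(d)$, we get
$\varphi(g(a),h(b))$. Hence $g\cup h$ extends to an ordered field embedding
of the field generated by $X\cup Y$. This embedding commutes with the
derivation, because it does so on $X\cup Y$, which is closed under the
derivation. It maps each convex piece into the corresponding piece of $K'$,
because each element of $K$ lies weakly between two elements of $W$ in its
own piece. So it is elementary by Theorem \ref{thm-adh}(2), which proves
the claim.

Consider an elementary bijection between special sets $X,X'$ which either
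are countable or include $W,W'$, respectively. Using the claim $\omega$
times, alternately in the two directions, we can add any prescribed element
to the domain and any prescribed element to the range, keeping both special
and adding only countably many elements in all. Iterate this, starting with
the empty map and taking unions at limits. Put in the elements of $W$ and
$W'$ during the first $\omega_1$ steps, and the rest of $K$ and $K'$
afterwards.
\end{proof}

The last ZFC ingredient is a form of the distality of real closed fields;
see Simon \cite{Si} and Chernikov and Simon \cite{CS}. Fix a formula
$\varphi(x,y)$ of ordered rings, and tuples $a_l$ (for $l\in L$) and $b$ in
a real closed field. Call $l\in L$ \emph{redundant} iff $a_l$ belongs to a
set, definable from $\{a_m:m\in L\setminus\{l\}\}$, on which $\varphi(x,b)$
has constant truth value.

\begin{lemma}
\label{lemma-few}
There is a $d<\omega$, depending only on $\varphi$, such that all but at
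most $d$ indices are redundant.
\end{lemma}
\begin{proof}
We may assume that $L$ is finite, since a non-redundant index stays
non-redundant in any subfamily containing it. We show that for each finite
set $\Phi$ of formulas $\varphi(x,y)$, there is a $d$ such that one can
always find $L_0\subseteq L$ with $|L_0|\le d$, and a set $\Delta\ni b$
definable from $\{a_m:m\in L_0\}$, on which every $\varphi(a_l,y)$
($\varphi\in\Phi$, $l\in L$) has constant truth value. This suffices: for
$l\notin L_0$, one of the formulas $\forall y\in\Delta\ \varphi(x,y)$ and
$\forall y\in\Delta\ \neg\varphi(x,y)$ shows that $l$ is redundant.

Induct on the length of $y$, the case of length $0$ being trivial. Write
$y=(y',z)$ and $b=(b',c)$. The sets $\{z:\varphi(a_l,b',z)\}$ each have a
bounded number of boundary points, and all these points together divide the
line into points and open intervals. The part containing $c$ has the form
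$I(b')$, where $I(y')$ is defined from $y'$ and two tuples $a_p,a_q$ by one
of finitely many formulas, depending only on $\Phi$. Apply the inductive
hypothesis to $b'$, the tuples $(a_l,a_p,a_q)$, and the formulas
$\forall z\in I(y')\ \varphi(x,y',z)$ and
$\forall z\in I(y')\ \neg\varphi(x,y',z)$, obtaining $L_0'$ and $\Delta'$.
Let $L_0=L_0'\cup\{p,q\}$ and
$\Delta=\{(y',z):y'\in\Delta'\ \&\ z\in I(y')\}$.
\end{proof}

It remains to make fields of germs tight. Through Lemma \ref{lemma-order},
we work in a ground model $V$ satisfying CH, with a fixed uncountable
cardinal $\theta$.

\begin{definition}
\label{def-forcing}
$\PPP$ is \emph{symmetric on $\theta$} iff either $\PPP$ is the measure
algebra of $\{0,1\}^\theta$, or $\PPP$ is ccc and is the finite support
product of $\theta$ copies of one partial order of size at most $\aleph_1$.
\end{definition}

The second case includes Cohen forcing and side-by-side random forcing.
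Fix such a $\PPP$, and a name $\dot H$ which is forced to be a real closed
field of germs. Let $\NN$ be the set of nice names for reals which are
forced to code a continuous function whose germ is in $\dot H$. Every
element of the field has such a name, and $|\NN|\le\theta^{\aleph_0}$. For
$A,B,D\subseteq\NN$, we write $A\perp_D B$ when this relation is forced to
hold for the corresponding subsets of $\dot H$.

Let $\PPP_s$ be the part of $\PPP$ on the coordinates in
$s\subseteq\theta$. We call $s$ a \emph{support} of a name if it is a
$\PPP_s$-name. By the ccc, each name in $\NN$ has a countable support. An
injection $\pi:s\to\theta$ carries $\PPP_s$-names $\dot a$ to
$\PPP_{\pi[s]}$-names $\pi\dot a$, and a permutation of $\theta$ induces an
automorphism of $\PPP$. These automorphisms need not preserve $\dot H$ or
$\NN$. However, by quantifier elimination for real closed fields, the type of
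a tuple from $\dot H$ is determined by the eventual signs of integer
polynomials in its entries, and this description does not mention $\dot H$.

\begin{lemma}
\label{lemma-sym}
Assume that:
\begin{itemize}
\item[1.] $r$ and $u_l$, for $l\le\omega$, are pairwise disjoint subsets of
$\theta$.
\item[2.] $\rho_l:r\cup u_\omega\to r\cup u_l$ is a bijection fixing $r$
pointwise, and $\rho_\omega$ is the identity.
\item[3.] The names in $A$ have support $r\cup u_\omega$, and
$\rho_lA\subseteq\NN$ for all $l\le\omega$.
\item[4.] Each name in $B\subseteq\NN$ has a support which misses $u_\omega$
and all but finitely many of the other $u_l$.
\end{itemize}
Then $A\perp_D B$, where $D=\bigcup_{l<\omega}\rho_lA$.
\end{lemma}
\begin{proof}
Fix $\varphi$, a tuple $\dot a$ from $A$, and a tuple $\dot b$ from
$B\cup D$. There is an infinite $L\subseteq\omega+1$, with $\omega\in L$,
such that a support of $\dot b$ misses $u_l$ for all $l\in L$. Let $\dot Z$
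name the set of non-redundant indices for $\varphi$,
$\langle\rho_l\dot a:l\in L\rangle$, and $\dot b$. It is enough to show that
$\omega\notin\dot Z$ is forced. By Lemma \ref{lemma-few}, there is a $d$
such that $|\dot Z|\le d$ is forced.

Suppose that $p\Vdash\omega\in\dot Z$. For $l\in L\cap\omega$, let $\tau_l$
be the permutation of $\theta$ which exchanges $u_\omega$ and $u_l$ by way
of $\rho_l$, and fixes all other points. It exchanges $\dot a$ and
$\rho_l\dot a$, and it fixes $\dot b$ and the other $\rho_m\dot a$.
Redundancy depends only on the types of these tuples, and makes no use of an
order on $L$. Therefore $\tau_lp\Vdash l\in\dot Z$.

Some $d+1$ of the conditions $\tau_lp$ have a common extension. In the
product case, take any $d+1$ indices $l$ such that $u_l$ misses the finite
support of $p$. In the measure case, the infinitely many $\tau_lp$ all have
the same positive measure, so the sum of their characteristic functions is
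not essentially bounded. The common extension forces $|\dot Z|>d$, a
contradiction.
\end{proof}

For the measure algebra, this is close to Simon's theorem \cite{Si} that
generically stable measures in distal theories are smooth. We need a version
for $k$-dimensional arrays of copies:

\begin{definition}
\label{def-grid}
Let $s\subseteq\theta$ be countable, and let
$w(x)\subseteq\{1,\ldots,k\}$ for each $x\in s$. A \emph{grid} on $s$ of
\emph{shape} $w$ is a family of maps $\pi_{\vec l}:s\to\theta$, for
$\vec l\in(\omega+1)^k$, such that:
\begin{itemize}
\item[1.] $\pi_{\vec\omega}$ is the identity, where
$\vec\omega=(\omega,\ldots,\omega)$.
\item[2.] $\pi_{\vec l}(x)=\pi_{\vec m}(y)$ iff $x=y$ and $l_j=m_j$ for all
$j\in w(x)$.
\end{itemize}
If the names in $A$ have support $s$, let
$A^\pi=\bigcup\{\pi_{\vec l}A:\vec l\ne\vec\omega\}$.
\end{definition}

\begin{lemma}
\label{lemma-grid}
If $\pi$ is a grid on $s$, the names in $C$ have support $s$, and
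$C\cup C^\pi\subseteq\NN$, then $A\perp_{A^\pi}C^\pi$ for every
$A\subseteq C$.
\end{lemma}
\begin{proof}
Let $F_j=\bigcup\{\pi_{\vec l}C:l_j<\omega\}$ and
$E_j=A^\pi\cup F_1\cup\cdots\cup F_j$. Then $E_0=A^\pi$ and $E_k=C^\pi$, so
by $(b)$ it suffices to prove that $A\perp_{E_{j-1}}F_j$ for $1\le j\le k$.

Fix $j$. Let $Y_{\vec l}$ be $\pi_{\vec l}C$ if $l_i<\omega$ for some $i<j$,
and $\pi_{\vec l}A$ otherwise. For $m\le\omega$, let
$Y^m=\bigcup\{Y_{\vec l}:l_j=m\}$, and put
\[
r=\{\pi_{\vec l}(x):j\notin w(x)\},\qquad
u_m=\{\pi_{\vec l}(x):j\in w(x)\ \&\ l_j=m\}.
\]
Changing $l_j$ from $\omega$ to $m$ defines a bijection
$\rho_m:r\cup u_\omega\to r\cup u_m$, which fixes $r$ and takes $Y^\omega$
to $Y^m$. Each name in $F_j$ has support $r\cup u_m$ for some $m<\omega$.
Lemma \ref{lemma-sym} now gives $Y^\omega\perp_D F_j$, where
$D=\bigcup_{m<\omega}Y^m$. Since $A\subseteq Y^\omega$ and
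$D\subseteq E_{j-1}\subseteq D\cup Y^\omega$, we are done by $(c)$.
\end{proof}

Grids will be obtained by reflection. Let $\mu=\theta^{\aleph_0}$, and fix a
large regular $\chi$.

\begin{definition}
\label{def-tame}
\mbox{}
\begin{itemize}
\item[1.] $P$ is \emph{full} iff $P\prec H(\chi)$, $|P|\le\mu$,
$P^\omega\subseteq P$, and $\theta,\PPP,\NN\in P$.
\item[2.] A \emph{chain} is a sequence $P_1,\ldots,P_k$, with
$0\le k<\omega$, such that $P_i\in P_j$ whenever $i<j$.
\item[3.] $S$ is \emph{basic} iff $S=\NN\cap(P_1\cup\cdots\cup P_k)$ for
some chain of full sets.
\item[4.] $S$ is \emph{tame} iff there are countably many basic subsets of
$S$ such that each finite subset of $S$ lies in one of them.
\end{itemize}
\end{definition}

\begin{lemma}
\label{lemma-tame}
If $S$ is tame and $A\subseteq\NN$ is countable, then $A\perp_D S$ for some
countable $D\subseteq S$.
\end{lemma}
\begin{proof}
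We may assume that $S$ is basic, since in general we can take the union of
the sets $D$ obtained for the countably many basic subsets. Say $S$ is given
by $P_1,\ldots,P_k$; the case $k=0$ is trivial. For $x\in\theta$, let
$w(x)=\{j:x\notin P_j\}$.

\emph{Claim.} If $C\subseteq\NN$ is countable and its members have the
countable support $s$, then there is a grid $\pi$ on $s$, of shape
$w\res s$, with $C^\pi\subseteq S$.

Starting with $t_k=s$ and $C_k=C$, we proceed downward on $j$. Given a
countable $C_j\subseteq\NN$ with countable support $t_j$, we find injections
$\sigma^j_m:t_j\to\theta$, for $m<\omega$, such that:
\begin{itemize}
\item[1.] $\sigma^j_m$ fixes $t_j\cap P_j$ pointwise.
\item[2.] For $i<j$, $\sigma^j_m(x)\in P_i$ iff $x\in P_i$.
\item[3.] $\sigma^j_mC_j\subseteq\NN\cap P_j$.
\item[4.] The sets $\sigma^j_m[t_j\setminus P_j]$ are disjoint from each
other and from $t_j$.
\end{itemize}
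To do so, fix a bijection $e:n\to t_j$, where $n\le\omega$, and let
$J=e^{-1}[P_j]$. Let $\Sigma$ be the set of injections $e':n\to\theta$ such
that $e'\res J=e\res J$, $(e')^{-1}[P_i]=e^{-1}[P_i]$ for $i<j$, and
$e'(e^{-1}C_j)\subseteq\NN$. All the parameters here are in $P_j$, by
countable closure; for $e^{-1}C_j$, note that $|\PPP_n|\le\aleph_1$ and
$\omega_1\subseteq P_j$, so that $\PPP_n\subseteq P_j$. Thus
$\Sigma\in P_j$.

If $Z\in P_j$ is countable, then $Z\subseteq P_j$, so some $e'\in\Sigma$,
namely $e$, maps $n\setminus J$ outside $Z$. By elementarity, there is such
an $e'$ for every countable $Z\subseteq\theta$. So there is an
$\omega_1$-sequence of members of $\Sigma$ which map $n\setminus J$ to
pairwise disjoint sets. We may take the sequence in $P_j$, and then all its
terms are in $P_j$. Choose $\omega$ many terms $e'_m$ which map
$n\setminus J$ outside $t_j$, and let $\sigma^j_m=e'_m\circ e^{-1}$.

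Let $\sigma^j_\omega$ be the identity, and put
$t_{j-1}=\bigcup_{m\le\omega}\sigma^j_m[t_j]$ and
$C_{j-1}=\bigcup_{m\le\omega}\sigma^j_mC_j$. Finally, let
$\pi_{\vec l}=\sigma^1_{l_1}\circ\cdots\circ\sigma^k_{l_k}$. By (1) and (4),
$\sigma^j_m(x)=\sigma^j_{m'}(y)$ iff $x=y$ and either $x\in P_j$ or $m=m'$.
With (2), this shows that $\pi$ is a grid of the required shape. If $j$ is
least with $l_j<\omega$, then $\pi_{\vec l}C\subseteq\NN\cap P_j$ by (3).
This proves the Claim.

Now fix a countable support $s$ for the names in $A$. By the Claim, choose
countable sets $s=s_0\subseteq s_1\subseteq\cdots$ and grids $\pi^n$ on
$s_n$, of shape $w\res s_n$, such that $D_n=A^{\pi^n}\subseteq S$ and
$s_{n+1}$ includes the ranges of all the $\pi^n_{\vec l}$. We show that
$D=\bigcup_{n<\omega}D_n$ works. It is enough to prove $A\perp_D B$ for each
finite $B\subseteq S$.

Let $C=A\cup D\cup B$. Each name in $D\cup B$ belongs to some $P_j$, and
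hence has a countable support included in that $P_j$. Let $s_\omega$ be the
union of these supports and all the $s_n$. Apply the Claim to $C$ and
$s_\omega$, obtaining $\pi^\omega$, and let $D_\omega=A^{\pi^\omega}$. A name
with support in $P_j$ is fixed by $\pi^\omega_{\vec l}$ whenever
$l_i=\omega$ for all $i\ne j$. Thus $D\cup B\subseteq C^{\pi^\omega}$, and
Lemma \ref{lemma-grid} and $(b)$ give
\[
A\perp_{D\cup D_\omega}B .
\]
For $n\le\omega$, let
$u_n=\bigcup_{\vec l}\pi^n_{\vec l}[s]\setminus s$. By Definition
\ref{def-grid}, $u_n$ misses $s_n$, so the $u_n$ are pairwise disjoint. All
our grids have the same shape on $s$, so
$\pi^\omega_{\vec l}(x)\mapsto\pi^n_{\vec l}(x)$, for $x\in s$, is a
bijection from $s\cup u_\omega$ onto $s\cup u_n$. It fixes $s$ and takes
$D_\omega$ to $D_n$. Lemma \ref{lemma-sym}, with root $s$, gives
$D_\omega\perp_D A$. By $(a)$ and $(b)$, it follows that $A\perp_D B$.
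\end{proof}

To get enough tame sets, we use the following hypothesis:
\begin{itemize}
\item[$(*)$] $\nu^{\aleph_0}=\nu^+$ and $\square_\nu$ hold for every
singular cardinal $\nu\le\theta$ of cofinality $\omega$.
\end{itemize}
It is vacuous for $\theta<\aleph_\omega$, and it holds in $L$ for all
$\theta$. With CH, it implies that $\mu\le\theta^+$, and that
$\kappa^{\aleph_0}=\kappa$ whenever $\kappa\le\theta^+$ has uncountable
cofinality. The next lemma is a variant of the constructions of Davies
\cite{Da}, Milovich \cite{Mi}, and Soukup and Soukup \cite{SS}; Brian and Dow
\cite{BD} use the last of these in large Cohen extensions. We give a proof,
since we need the models to form chains.

\begin{lemma}
\label{lemma-order}
Assuming $(*)$, there is a well-order of $\NN$ in which every proper initial
segment is the union of a tame set and a countable set.
\end{lemma}
\begin{proof}
Fix a regular $\chi'$ much larger than $\chi$, and a well-order $\lhd$ of
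$H(\chi')$. A \emph{model} will be an $N\prec(H(\chi'),\in,\lhd)$ of size at
most $\mu$, with $\omega_1\cup\{\chi,\theta,\PPP,\NN\}\subseteq N$. Call $N$
\emph{good} iff $N\cap H(\chi)$ is a countable union of full sets.
Countably closed models are good, and so is the union of an increasing
$\omega$-sequence of good models.

If $\vec N=(N_1,\ldots,N_k)$ is a chain of good models, then
$S(\vec N)=\NN\cap\bigcup_jN_j$ is tame. Indeed, let $\FF_i$ be the
$\lhd$-least countable family of full sets with union $N_i\cap H(\chi)$. Then
$\FF_i\subseteq N_j$ for $i<j$. Given a finite $F\subseteq S(\vec N)$, we can
therefore choose, in turn, $P_j\in\FF_j$ which has the finite set
$(F\cap N_j)\cup\{P_1,\ldots,P_{j-1}\}$ as an element, and so as a subset.

We prove the following by induction on the cardinal $\lambda$, where
$\aleph_1\le\lambda\le\mu$. Given a chain $\vec N$ of good models and
$X\subseteq H(\chi')$ of size at most $\lambda$, there is a good model
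$N\supseteq X\cup\{\vec N\}$ of size $\lambda$ such that:
\begin{itemize}
\item[1.] $N$ is countably closed if $\cf(\lambda)>\omega$.
\item[2.] $(\NN\cap N)\setminus S(\vec N)$ has a well-order such that for
each proper initial segment $I$, the set $S(\vec N)\cup I$ is the union of a
tame set and a countable set.
\end{itemize}
The lemma is the case where $\lambda=\mu$, $\vec N$ is empty, and $X=\NN$.

For $\lambda=\aleph_1$, use CH to get $N$ countably closed, and use a
well-order of type at most $\omega_1$. For $\lambda>\aleph_1$, list $X$ among
$\{x_\gamma:\gamma<\lambda\}$. We build a continuous increasing sequence of
good models $N^\gamma$, for $\gamma\le\lambda$, with
$|N^\gamma|=|\gamma|+\aleph_1$. Obtain $N^0$ from the case $\aleph_1$, applied
to $\vec N$. Obtain $N^{\gamma+1}$ from the case $|N^\gamma|$, applied to the
chain $\vec N$ followed by $N^\gamma$, and to the set
$N^\gamma\cup\{\gamma,x_\gamma,\langle N^\beta:\beta\le\gamma\rangle\}$.
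Then $N=N^\lambda$ satisfies (2), by concatenating the well-orders. We must
check (1), and that $N^\gamma$ is good when $\cf(\gamma)>\omega$. Note that
$\gamma\subseteq N^\gamma$ for such $\gamma$.

If $N^\beta$ is countably closed for cofinally many $\beta<\gamma$, then so
is $N^\gamma$. Otherwise, $\nu<\gamma\le\nu^+$ for some singular
$\nu\le\theta$ of cofinality $\omega$. If $\gamma=\nu^+$, then for
$\beta<\gamma$, the set $(N^\beta)^\omega$ is an element of $N^\gamma$ of
size at most $\gamma$, and hence a subset of $N^\gamma$. So again $N^\gamma$
is countably closed. This establishes (1).

Suppose finally that $\nu<\gamma<\nu^+$. The $\lhd$-least
$\square_\nu$-sequence $\langle C_\beta\rangle$ belongs to $N^\gamma$, and
$|C_\gamma|<\nu$ because $\cf(\gamma)>\omega$. For $\beta<\gamma$, let
$f_\beta$ be the $\lhd$-least map from $\nu$ onto $N^\beta\cap H(\chi)$. Fix
a successor cardinal $\kappa$ with $|C_\gamma|<\kappa<\nu$. By recursion on
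$\beta\in C_\gamma$, let $Q_\beta$ be the $\lhd$-least full set of size
$\kappa$ which includes $f_\beta[\kappa]$ and all the earlier $Q_\alpha$. If
$\delta<\gamma$ is a limit point of $C_\gamma$, then
$C_\gamma\cap\delta=C_\delta$, so the recursion below $\delta$ is definable
from parameters in $N^\gamma$. Such $\delta$ are cofinal in $\gamma$. Hence
each $Q_\beta$ is an element, and so a subset, of $N^\gamma$. The union of
the $Q_\beta$ is full, since $\cf(\gamma)>\omega$. As $\kappa$ runs through
a countable cofinal subset of $\nu$, these unions cover
$N^\gamma\cap H(\chi)$.
\end{proof}

For the failure of $(A)$, we only need to extend bounded Hardy fields at the
top. The construction is essentially Sj\"odin's \cite{Sj}; see also
\cite{ADH-gaps}.

\begin{lemma}
\label{lemma-top}
If $H$ is a Hardy field and $\phi$ is a germ with $H<\phi$, then some Hardy
field extending $H$ contains a germ above $\phi$.
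\end{lemma}
\begin{proof}
Choose reals $2\le c_0<c_1<\cdots$, tending to $\infty$, with
$c_{n-1}>2\phi$ on $[n,n+1]$. We define positive continuous functions $y_0$
on $[1,\infty)$ and $y_n$ on $[n,\infty)$ for $n\ge1$. Start with
$y_0(1)=c_0$. On $[n,n+1]$, continue $y_0,\ldots,y_{n-1}$ and define $y_n$ by
\[
y_n=\min(y_{n-1}/2,\,c_n),\qquad y_m'=y_my_{m+1}\quad(m<n).
\]
The solution exists on the whole interval, since $y_n$ is bounded and the
equations for $m<n-1$ are successively linear.

By induction, $y_n(n+1)=c_n$. Otherwise $y_{n-1}'=y_{n-1}^2/2$ throughout
$[n,n+1]$, which gives $1/y_{n-1}(n+1)=1/c_{n-1}-1/2\le0$. Also,
$y_m\ge2y_{m+1}$ on $[n,n+1]$ for all $m<n$. This follows by induction on $n$
and downward induction on $m$, since the logarithmic derivative of
$y_m/y_{m+1}$ is $y_{m+1}-y_{m+2}$ when $m<n-1$. Thus
$y_m\ge y_n\ge c_{n-1}/2$ on $[n,n+1]$, so each $y_m$ tends to $\infty$ and is
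eventually above $\phi$.

Eventually, $y_m$ is $C^1$ and $(\log y_m)'=y_{m+1}$. Integrating
$y_{m+2}\le y_{m+1}/2$ gives $y_{m+1}=O(y_m^{1/2})$ for all $m$, and then
l'H\^opital's Rule gives $\log y_{m+1}=o(\log y_m)$. Furthermore,
$1/y_{n+1}<|h|<y_{n+1}$ for all nonzero $h\in H$. So in each nonzero
polynomial in $y_0,\ldots,y_n$ over $H$, the lexicographically largest term
dominates the others, and the polynomial is eventually nonzero. Hence
$H(y_0,y_1,\ldots)$ is a field of germs. It is closed under differentiation
because $y_m'=y_my_{m+1}$.
\end{proof}

\begin{theorem}
\label{thm-neg}
Assume $\bb=2^{\aleph_0}=\aleph_2$ in $V$, and let $V[G]$ be obtained by
adding uncountably many Cohen reals. Then in $V[G]$, there are maximal Hardy
fields of cofinality $\omega_1$ and of cofinality $\omega_2$, so $(A)$ is
false.
\end{theorem}
\begin{proof}
In ZFC, any set of fewer than $\bb$ germs is bounded. So, given germs
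$\phi_\alpha$ for $\alpha<\bb$, Lemma \ref{lemma-top} yields a continuous
increasing sequence of Hardy fields $H_\alpha$, each of size less than $\bb$,
such that some element of $H_{\alpha+1}$ is above both $H_\alpha$ and
$\phi_\alpha$. The union is a Hardy field of cofinality $\bb$.

Do this in $V$, letting the $\phi_\alpha$ list all germs. Reinterpreted in
$V[G]$, the result is still a Hardy field of cofinality $\omega_2$. It is
unbounded there, because Cohen forcing adds no dominating real. Now do it in
$V[G]$, where $\bb=\aleph_1$, using an unbounded family of $\phi_\alpha$. This
gives an unbounded Hardy field of cofinality $\omega_1$. An unbounded Hardy
field is cofinal in every Hardy field containing it, so any maximal extensions
of these two fields are as required.
\end{proof}

When the ground model satisfies CH and $(*)$, the same Cohen reals have the
opposite effect:

\begin{theorem}
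\label{thm-main}
In $V$, assume CH, let $\theta$ be an uncountable cardinal satisfying $(*)$,
and let $\PPP$ be symmetric on $\theta$.

Then in $V[G]$, every real closed field of germs is tight. Consequently,
$(B)$ holds, and every maximal smooth or maximal analytic Hardy field is also
isomorphic to $\No(\omega_1)$.

In particular, if $V=L$, $\theta\ge\aleph_2$, and $\cf(\theta)>\omega$, then
each of $(B)$ and $\neg(A)$ holds in some ccc extension with
$2^{\aleph_0}=\theta$.
\end{theorem}
\begin{proof}
Given a real closed field of germs $H\in V[G]$, choose a name $\dot H$ for it
which is forced to be such a field. Well-order $\NN$ as in Lemma
\ref{lemma-order}. The predecessors of a name $\dot c$ form a set $S\cup C$,
with $S$ tame and $C$ countable. Lemma \ref{lemma-tame} gives a countable
$D\subseteq S$ with $C\cup\{\dot c\}\perp_D S$, so that
$\{\dot c\}\perp_{D\cup C}S\cup C$ by $(c)$ and $(a)$. Evaluating the names,
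and keeping only the first occurrence of each germ, we see that $H$ is tight.
The isomorphisms now come from Theorem \ref{thm-adh}(1) and Lemma
\ref{lemma-unique}.

For the last assertion, adding $\theta$ Cohen reals or $\theta$ random reals
to $L$ gives $(B)$. To get $\neg(A)$, first force
$\mathrm{MA}+2^{\aleph_0}=\aleph_2$ by a ccc order of size $\aleph_2$, then add
$\theta$ Cohen reals and apply Theorem \ref{thm-neg}.
\end{proof}

\end{document}
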